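# A short proof of the Barrus–Sinkovic construction of tree-depth obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrus and Sinkovic proved that attaching a 1-unique $(r+1)$-critical graph at each vertex of a 1-unique $s$-critical graph gives a 1-unique $(r+s)$-critical graph. We prove this directly from the definition of a ranking. The lower bound on tree-depth comes from reading off the largest label in each attached graph. A single labelling then gives both 1-uniqueness and criticality. The method also yields a converse.

## 1. Introduction

Graphs are finite and simple. A *ranking* of a graph $X$ labels its vertices with positive integers so that every path joining two distinct vertices with the same label contains a larger label. It is a *$k$-ranking* if all labels are at most $k$. The *tree-depth* $\operatorname{td}(X)$ is the least $k\ge0$ for which a $k$-ranking exists.

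A graph of tree-depth $k$ is *($k$-)critical* if all its proper minors have smaller tree-depth. It is *1-unique* if each vertex is the only vertex labelled 1 in some $k$-ranking.

Let $H$ be a nonempty graph, and let $L_v$, for $v\in V(H)$, be pairwise disjoint graphs with $V(L_v)\cap V(H)=\{v\}$. We call
$$G=H\cup\bigcup_{v\in V(H)}L_v$$
the *rooted product* with *base* $H$ and *pieces* $L_v$. This notation is used throughout.

**Theorem 1** (Barrus and Sinkovic [1, Theorems 4.1 and 4.2]). *Let $r\ge0$ and $s\ge1$. Suppose that $H$ is $s$-critical and every $L_v$ is $(r+1)$-critical.*

(a) *We have $\operatorname{td}(G)=r+s$.*

(b) *If $H$ and all $L_v$ are 1-unique, then $G$ is 1-unique and $(r+s)$-critical.*

(c) *If $|V(H)|\le2^{s-1}$ and $|V(L_v)|\le2^r$ for all $v$, then $|V(G)|\le2^{\operatorname{td}(G)-1}$.*

### Previous work

Dvořák, Giannopoulou and Thilikos [4] proved that $G$ is $(r+2)$-critical when $H=K_2$, with no uniqueness assumption. Later papers give more 1-unique critical graphs [2, 3], exhibit critical graphs that are not 1-unique [3], and list the 5-critical graphs on at most 16 vertices [5].

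The only earlier proof of Theorem 1 that I know is the one in [1]. It has four parts.

1. It defines an auxiliary graph $G\langle S\rangle$ on each $S\subseteq V(G)$. It then proves
$$\operatorname{td}(G)=\min_S\bigl(\operatorname{td}(G\langle S\rangle)+\operatorname{td}(G-S)\bigr)$$
and characterizes the minimizing sets.
2. It deduces a criterion for 1-uniqueness in terms of the star-clique transform, which deletes a vertex and makes its neighbourhood a clique. Both directions of this criterion are needed.
3. It proves $\operatorname{td}(G)\ge r+s$ by induction on $s$. The induction step finds a critical minor of $H-v$ and transfers the minor operations to $G$.
4. It applies the formula in part 1 four times: for the upper bound, for 1-uniqueness, for edges of the base, and for edges of the pieces.

### What is new

The proof below does not need parts 1 and 2, or either of their auxiliary graphs. It replaces the induction in part 3 with the observation that the largest labels of the pieces form a ranking of the base. It replaces the last three computations in part 4 with one labelling. Sections 2 and 3 contain the whole proof and rely on no cited result, not even the minor-monotonicity of tree-depth. Section 4 adds a converse, which appears to be new.

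Several ingredients are familiar. The reformulation $(*)$ below is standard and underlies the centered colourings of [6]. Lemma 2 is the folklore argument for minor-monotonicity; the gain comes from keeping track of the labels it produces. From [1] I keep the idea of labelling the base above the pieces. I also use the fact that 1-uniqueness takes care of contractions [1, Theorems 2.4 and 3.3], which gets a direct proof in Lemma 4.

## 2. Three observations

A labelling is a ranking if and only if

$(*)$ *in every connected subgraph, the largest label occurs exactly once.*

Indeed, two vertices with the largest label in a connected subgraph are joined by a path containing no larger label. Conversely, a path violating the definition of a ranking violates $(*)$.

Components can be ranked independently, so critical graphs are connected.

Recall that $M$ is a minor of $X$ exactly when it has a *model* in $X$. A model consists of disjoint nonempty connected subgraphs $B_v\subseteq X$, for $v\in V(M)$, such that $X$ has an edge between $B_u$ and $B_v$ whenever $uv\in E(M)$.

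**Lemma 2.** *If $\rho$ is a ranking of $X$ and $(B_v)$ is a model of $M$ in $X$, then*
$$\rho^*(v)=\max\{\rho(x):x\in V(B_v)\}$$
*is a ranking of $M$. In particular, $\operatorname{td}(M)\le\operatorname{td}(X)$.*

*Proof.* If $C\subseteq M$ is connected, then $\bigcup_{v\in V(C)}V(B_v)$ induces a connected subgraph of $X$. Its largest label occurs once, and hence in only one of these $B_v$. ∎

**Lemma 3.** *Suppose a labelling of a rooted product restricts to a ranking on the base and on each piece. Suppose also that, for some $t$, all labels outside the base are at most $t$, and all but at most one vertex of the base have labels above $t$. Then the labelling is a ranking.*

*Proof.* We need only check $(*)$ for a connected subgraph $C$ not contained in one piece. Such a $C$ contains an edge of $H$, and so has a label above $t$. Its largest label therefore occurs only in $C\cap H$. A path between two vertices of $H$ cannot leave $H$, so $C\cap H$ is connected, and that label occurs once. ∎

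Let $\operatorname{td}(X)=k$.

- A *witness for a vertex* $x$ is a $k$-ranking of $X$ in which $x$ is the only vertex labelled 1.
- A *witness for an edge* $e$ is a $k$-ranking of $X-e$ in which no vertex is labelled 1.

**Lemma 4.** *A graph is 1-unique and critical if and only if each of its vertices and edges has a witness.*

*Proof.* Vertex witnesses are the definition of 1-uniqueness. Shifting labels by one shows that a graph has a $k$-ranking without the label 1 exactly when its tree-depth is less than $k$. Thus $e$ has a witness exactly when $\operatorname{td}(X-e)<k$.

It remains to see that a witness for $x$ forces $X-x$ and each contraction $X/xy$ to have tree-depth less than $k$. Apply Lemma 2 to that witness. The only label 1 is deleted in the first case, and gives way to the label of $y$ in the second. ∎

## 3. Proof of Theorem 1

**(a)** The pieces form a model of $H$ in $G$, and each needs at least $r+1$ labels. So if $\rho$ is a $k$-ranking of $G$, then $\rho^*$ ranks $H$ with labels in $\{r+1,\dots,k\}$. Hence $k-r\ge\operatorname{td}(H)$, which gives
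$$\operatorname{td}(G)\ge r+\operatorname{td}(H).\tag{1}$$

By criticality, each $L_v-v$ has a ranking with labels in $\{1,\dots,r\}$. Rank $H$ with labels in $\{r+1,\dots,r+s\}$. Each piece is now ranked, because $v$ has a larger label than the rest of $L_v$. Lemma 3 with $t=r$ gives
$$\operatorname{td}(G)\le r+\operatorname{td}(H).\tag{2}$$

**(b)** By Lemma 4, all witnesses exist in $H$ and in the pieces, and it suffices to find a witness for each vertex or edge $z$ of $G$.

If $z$ lies in a piece $L_v$, let $h$ be a witness for $v$ in $H$. Otherwise $z$ is an edge of $H$; let $h$ be a witness for $z$ in $H$. In both cases, $h(u)=1$ exactly when $z$ lies in $L_u$. Label each piece $L_u$ as follows.

- If $h(u)=1$, use a witness for $z$ in $L_u$. Its labels are at most $r+1$.
- If $h(u)\ge2$, give $u$ the label $r+h(u)$, and rank $L_u-u$ with labels in $\{2,\dots,r+1\}$.

Delete $z$ if it is an edge; the graph is still a rooted product. Each piece is ranked. So is the base, since its labels compare with one another exactly as those of $h$ do. By Lemma 3 with $t=r+1$, we have an $(r+s)$-ranking. The label 1 appears exactly at $z$ if $z$ is a vertex, and nowhere if $z$ is an edge. This is a witness for $z$.

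**(c)** The pieces partition $V(G)$, so $|V(G)|\le2^{s-1}2^r=2^{\operatorname{td}(G)-1}$. ∎

## 4. A converse

The same argument shows exactly which hypotheses each conclusion needs.

**Theorem 5.** *Let $r,s\ge1$. Suppose that $\operatorname{td}(H)=s$ and that every $L_v$ is connected and has tree-depth $r+1$.*

(i) *$G$ is 1-unique with tree-depth $r+s$ if and only if $H$ and all $L_v$ are 1-unique.*

(ii) *$G$ is $(r+s)$-critical if and only if $H$ is critical and 1-unique and all $L_v$ are critical.*

The "if" directions are implicit in the argument of [1], and the "if" direction of (ii) for $H=K_2$ is the result of [4] quoted above. The "only if" directions are the new part. In particular, a base that is not 1-unique never gives an $(r+s)$-critical graph.

*Proof.* The proof of (1) applies to any rooted product whose pieces are connected and have tree-depth at least $r+1$. The proof of (2) applies whenever $\operatorname{td}(L_v-v)\le r$ for all $v$.

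*Sufficiency.* In both (i) and (ii) we have $\operatorname{td}(L_v-v)\le r$ for all $v$, so $\operatorname{td}(G)=r+s$. Beyond these facts, the labelling in Section 3(b) uses only the witness $h$ and, if $z$ lies in a piece, a witness for $z$ there. It therefore gives all vertex witnesses under the hypotheses of (i), and all edge witnesses under those of (ii).

For (ii) we must also show that $\operatorname{td}(G/e)<r+s$ for every edge $e$.

- If $e$ lies in $L_v$, use the same labelling on $G/e$, with a ranking of $L_v/e$ by labels in $\{2,\dots,r+1\}$ in place of the witness for $e$. No label 1 occurs.
- If $e$ lies in $H$, then $G/e$ is a rooted product with base $H/e$, in which two pieces have been merged at their roots. Apply (2).

Since $G$ has no isolated vertex, every proper minor is a minor of some $G-e$ or $G/e$. Thus $G$ is critical.

*Necessity of 1-uniqueness.* Fix $v\in V(H)$. In case (i), let $\rho$ be a witness in $G$ for an arbitrary vertex $x$ of $L_v$. In case (ii), replace $L_v$ by the single vertex $v$. This gives a proper subgraph of $G$, so it has a ranking $\rho$ with labels in $\{2,\dots,r+s\}$.

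In either case, let $\rho^*$ be the ranking of $H$ given by the largest labels of the pieces. For $u\ne v$, the piece $L_u$ uses at least $r+1$ labels and avoids 1, so
$$\rho^*(u)\in\{r+2,\dots,r+s\}.$$
These are only $s-1$ values, while $H$ needs $s$. Hence $\rho^*(v)\le r+1$. Labelling $v$ with 1 and each $u\neq v$ with $\rho^*(u)-r$ gives a witness for $v$ in $H$. Thus $H$ is 1-unique.

In case (i), the inequality $\rho^*(v)\le r+1$ also shows that $\rho$ restricts to a witness for $x$ in $L_v$. This completes (i).

*Necessity of criticality in (ii).* For $e\in E(H)$, applying (1) to $G-e$ gives $\operatorname{td}(H-e)<s$. Since $H$ is 1-unique, it is critical by Lemma 4.

Now let $e\in E(L_v)$. We have $\operatorname{td}(L_v/e)\le r$, since otherwise (1) would give $\operatorname{td}(G/e)\ge r+s$. Likewise $\operatorname{td}(L_v-e)\le r$ if $L_v-e$ is connected. If it is disconnected, each of its two components is isomorphic to a subgraph of $L_v/e$, so the same bound holds. As $L_v$ has no isolated vertex, it is critical. ∎

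## References

[1] M. D. Barrus and J. Sinkovic, *Uniqueness and minimal obstructions for tree-depth*, Discrete Mathematics 339 (2016); arXiv:1310.1116. Theorem numbers refer to the arXiv version.

[2] M. D. Barrus and J. Sinkovic, *Classes of critical graphs for tree-depth*, arXiv:1502.05277 (2015).

[3] M. D. Barrus and J. Sinkovic, *On 1-uniqueness and dense critical graphs for tree-depth*, Discrete Mathematics 341 (2018), no. 7; arXiv:1704.07311.

[4] Z. Dvořák, A. C. Giannopoulou and D. M. Thilikos, *Forbidden graphs for tree-depth*, European Journal of Combinatorics 33 (2012), 969–979.

[5] K. Kühn, *Computing treedepth obstructions*, arXiv:2512.01658 (2025).

[6] J. Nešetřil and P. Ossona de Mendez, *Sparsity: Graphs, Structures, and Algorithms*, Springer, 2012, Chapter 6.
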